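# Composite Quantum Hypothesis Testing in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove quantum Stein's lemma, with strong converse, for testing $\rho^{\otimes n}$ against $\sigma^{\otimes n}$ when $\rho$ and $\sigma$ range over two arbitrary sets of normal states on an arbitrary von Neumann algebra. The error exponent $R$ is a regularized relative entropy with a small correction in its second argument. Compactness of the null hypothesis removes the correction and yields the formula that Berta, Brandão and Hirche obtained in finite dimensions. For closed convex sets alone, that formula can fail. We also determine the cost of regularization. For a compact null hypothesis and a convex alternative, the $n$-copy relative entropy lies between $nR$ and $nR+\log(1+nR)+3$, whatever the dimension. Finite-dimensional examples attain the upper bound up to an additive constant, for every $n$ and $R$. In place of spectral pinching, the proof uses an operator inequality that merges non-commuting tests into one observable.

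## 1 Overview of results

Asymmetric hypothesis testing gives the quantum relative entropy its operational meaning, and many coding and detection problems reduce to it. An observer holds $n$ systems and must decide between the states $\rho^{\otimes n}$ and $\sigma^{\otimes n}$. A test is an operator $0\le M\le 1$ that represents the decision in favour of $\rho$. If the probability of wrongly rejecting $\rho$ is held below $\varepsilon\in(0,1)$, the probability of wrongly accepting it decays with optimal exponent $D(\rho\|\sigma)$. This is quantum Stein's lemma [1, 2].

In applications the states are only partly known, and the systems are often infinite-dimensional. We allow both features in full generality. Let $\mathfrak M$ be a von Neumann algebra. Throughout, states are normal, tensor products are spatial, $D$ is Araki's relative entropy, and logarithms are natural. For $\mathfrak M=B(\mathcal H)$, states are density operators, $\rho(X)=\operatorname{Tr}[\rho X]$, and $D$ is the Umegaki relative entropy. Given non-empty sets of states $\mathcal S$ and $\mathcal T$, we study the following problem.

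- **Null hypothesis:** $\rho^{\otimes n}$ for an unknown $\rho\in\mathcal S$.
- **Alternative hypothesis:** $\sigma^{\otimes n}$ for an unknown $\sigma\in\mathcal T$.

The Type 1 and Type 2 errors of a test are

$$\alpha_n(M):=\sup_{\rho\in\mathcal S}\rho^{\otimes n}(1-M),\qquad \beta_n(M):=\sup_{\sigma\in\mathcal T}\sigma^{\otimes n}(M),\tag{1}$$

and the optimal error exponent is

$$\zeta(n,\varepsilon):=-\frac1n\log\inf\{\beta_n(M):\ \alpha_n(M)\le\varepsilon\}.\tag{2}$$

Let $\mathcal S_n$ and $\mathcal T_n$ be the sets of countable mixtures of $n$-th tensor powers from $\mathcal S$ and $\mathcal T$. Passing to these mixtures does not change the errors. Put

$$D_n(\mathcal S\|\mathcal T):=\inf_{\rho\in\mathcal S,\ \sigma_n\in\mathcal T_n}D(\rho^{\otimes n}\|\sigma_n).\tag{3}$$

For closed convex sets in dimension $d<\infty$, under a support condition, Berta, Brandão and Hirche [3] proved

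$$\lim_{\varepsilon\to0}\liminf_{n\to\infty}\zeta(n,\varepsilon)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\zeta(n,\varepsilon)=\lim_{n\to\infty}\frac1nD_n(\mathcal S\|\mathcal T).\tag{4}$$

They also showed that the regularization cannot be omitted; further examples are in [4]. Lami [5] extended (4) to more general null hypotheses and to arbitrarily varying alternatives. Fang, Cao, Cheng, Gao and Hayashi [6, Corollary 43] proved the strong converse, that is, (4) for each fixed $\varepsilon$. These results are finite-dimensional. So is the generalized equipartition property of Fang, Fawzi and Fawzi [7]. The estimates in [3, 7] control the regularization up to terms of order $d^2\log n$.

Beyond finite dimensions, Gao [8] recently proved the generalized Stein's lemma of [9, 10, 11] on every von Neumann algebra. His theorem concerns a single null state and convex alternatives that are closed under tensor products and contain a state at finite relative entropy. The sets $\mathcal T_n$ are not closed under tensor products. For classical distributions on general spaces, Ram and Ramdas [12] studied the corresponding max–min growth rates. Degenne and Serré [13, Theorem 3.8] proved Stein's lemma with strong converse for one distribution against an iid family.

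Our main result needs no assumption on the algebra or on either set.

**Theorem 1.1.** *Let $\mathcal S,\mathcal T$ be any non-empty sets of states on $\mathfrak M$, and let $\delta_n:=e^{-n^2}$. For every $\varepsilon\in(0,1)$, the following limits exist in $[0,\infty]$ and agree:*

$$\lim_{n\to\infty}\zeta(n,\varepsilon)=\lim_{n\to\infty}\frac1n\inf_{\rho_n\in\mathcal S_n,\ \sigma_n\in\mathcal T_n}D\big(\rho_n\,\big\|\,(1-\delta_n)\sigma_n+\delta_n\rho_n\big)=:R(\mathcal S\|\mathcal T).\tag{5}$$

*Every smaller rate is achievable with exponentially small Type 1 error.*

Up to normalization, the divergence in (5) is Audenaert's skew divergence [14]. The term $\delta_n\rho_n$ is needed in general. In Section 3.1 we give closed convex sets for which the exponent is $0$ while the right-hand side of (4) is $1$. Compactness restores (4).

**Theorem 1.2.** *Suppose that one of the following holds:*

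*(a) $\mathcal S$ is norm compact, and $\mathcal T$ and $\mathfrak M$ are arbitrary;*

*(b) $\mathfrak M=B(\mathcal H)$, $\mathcal S$ is norm closed, and $\mathcal T$ is norm compact.*

*Then*

$$R(\mathcal S\|\mathcal T)=\inf_{\rho\in\mathcal S}R(\rho\|\mathcal T)=\lim_{n\to\infty}\frac1nD_n(\mathcal S\|\mathcal T).\tag{6}$$

In finite dimensions these two theorems are essentially contained in [3, 5, 6]. The next one is, to our knowledge, new in finite dimensions as well. It replaces the remainder of order $d^2\log n$ by one that does not involve $d$, and shows that this remainder is optimal.

**Theorem 1.3.** *Assume (a) or (b), and let $R:=R(\mathcal S\|\mathcal T)$. For every $n$,*

$$D_n(\mathcal S\|\mathcal T)\le nR+\log(1+nR)+3.\tag{7}$$

*If $\mathcal T$ is convex, then also*

$$D_n(\mathcal S\|\mathcal T)\ge nR.\tag{8}$$

*Conversely, for every $n\ge1$ and $r>0$ there are a finite-dimensional system, a pure state $\rho$ and a closed convex set $\mathcal T$ such that $R(\rho\|\mathcal T)=r$ and*

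$$D_n(\rho\|\mathcal T)\ge nr+\log(1+nr)-3.\tag{9}$$

For closed convex $\mathcal T$, the quantity $D_1$ is the single-letter expression $\inf_{\rho\in\mathcal S,\sigma\in\mathcal T}D(\rho\|\sigma)$. When it is finite, (7) and (8) give

$$D_1-\log(1+D_1)-3\ \le\ R\ \le\ D_1.\tag{10}$$

Thus regularization lowers the exponent by at most a logarithm, and by (9) it can lower it by that much.

Section 2 proves Theorems 1.1 and 1.2. Section 3 gives the counterexample to (4), extends the results to correlated hypotheses, and applies them to optical nonclassicality. Section 4 proves Theorem 1.3, and Section 5 concludes. Standard facts are stated in the appendix.

## 2 Proof of main result

### 2.1 Arbitrary hypotheses

We use only one property of iid hypotheses. Call a sequence of non-empty convex sets $\mathcal A_n$ of states on $\mathfrak M^{\otimes n}$ *submultiplicative* if

$$\sup_{\rho\in\mathcal A_{n+m}}\rho(X\otimes Y)\le\sup_{\rho\in\mathcal A_n}\rho(X)\cdot\sup_{\rho\in\mathcal A_m}\rho(Y)\qquad\text{for all }X,Y\ge0.\tag{11}$$

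This is the condition on polar sets used in [7], and it holds for $\mathcal S_n$ and $\mathcal T_n$. In this subsection the null and alternative hypotheses are any two submultiplicative sequences $\mathcal A_n$ and $\mathcal B_n$. The errors $\alpha_n,\beta_n$ and the exponent $\zeta(n,\varepsilon)$ are defined by suprema over these sets.

For $\gamma\ge1$, the hockey-stick divergence is

$$E_\gamma(\rho\|\sigma):=\max_{0\le M\le1}\{\rho(M)-\gamma\sigma(M)\}.$$

It takes values in $[0,1]$, is non-increasing in $\gamma$, and is jointly convex and norm continuous in the states. Define

$$G_N(\rho\|\sigma):=\sum_{j=1}^NE_{e^j}(\rho\|\sigma),\qquad G(\rho\|\sigma):=\sup_NG_N(\rho\|\sigma).$$

For convex sets $\mathcal A,\mathcal B$ we put

$$G_N(\mathcal A\|\mathcal B):=\inf_{\rho\in\mathcal A,\ \sigma\in\mathcal B}G_N(\rho\|\sigma),\qquad G(\mathcal A\|\mathcal B):=\sup_NG_N(\mathcal A\|\mathcal B).\tag{12}$$

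The order of the supremum and the infimum in (12) matters.

**Lemma 2.1.** *For all states $\rho,\sigma$ and all $N\ge1$,*

$$G(\rho\|\sigma)\le D(\rho\|\sigma)\le G(\rho\|\sigma)+2,\tag{13}$$

$$\Big|D\big(\rho\,\big\|\,(1-e^{-N})\sigma+e^{-N}\rho\big)-G_N(\rho\|\sigma)\Big|\le2.\tag{14}$$

*Proof.* Use Frenkel's formula (Lemma A.1). Its second integral lies in $[0,1]$. Its first integral lies between $G$ and $G+1$, because the integrand is non-increasing and at most $1$. This gives (13).

Let $\sigma':=(1-e^{-N})\sigma+e^{-N}\rho$. For $j\ge N$ we have $e^j\sigma'\ge\rho$, so $E_{e^j}(\rho\|\sigma')=0$. For $j\le N$,

$$E_{e^j}(\rho\|\sigma)-e^{j-N}\le E_{e^j}(\rho\|\sigma')\le E_{e^j}(\rho\|\sigma).$$

The left inequality follows from $\sigma'\le\sigma+e^{-N}\rho$. The right one follows from convexity and $E_\gamma(\rho\|\rho)=0$. Summing gives $G_N(\rho\|\sigma)-2\le G(\rho\|\sigma')\le G_N(\rho\|\sigma)$. Now apply (13) to $\sigma'$. ∎

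We begin with the converse bound. It involves two tests at once, and this will give the strong converse. Comparing areas under the hockey-stick curve in this way follows Gao [8]. A general passage from achievability to the strong converse is developed in [6].

**Proposition 2.2.** *Let $0\le u\le v\le N$. Suppose that tests $M,M'$ satisfy $\alpha_n(M)\le\varepsilon$, $\beta_n(M)\le e^{-u}$, $\alpha_n(M')\le\varepsilon'$ and $\beta_n(M')\le e^{-v}$. Then*

$$G_N(\mathcal A_n\|\mathcal B_n)\ge(1-\varepsilon)\lfloor u\rfloor+(1-\varepsilon')\big(\lfloor v\rfloor-\lfloor u\rfloor\big)-4.$$

*Proof.* Fix $\rho\in\mathcal A_n$ and $\sigma\in\mathcal B_n$. For $1\le j\le u$, the test $M$ gives $E_{e^j}(\rho\|\sigma)\ge1-\varepsilon-e^{j-u}$. For $u<j\le v$, the test $M'$ gives $E_{e^j}(\rho\|\sigma)\ge1-\varepsilon'-e^{j-v}$. Each of the two geometric sums is less than $2$, and the remaining terms of $G_N$ are non-negative. ∎

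For achievability, let $\omega\in\mathfrak M^{\otimes k}$ be positive and invertible, and set

$$F_k(\omega):=\inf_{\rho\in\mathcal A_k}\rho(\log\omega)-\log\sup_{\sigma\in\mathcal B_k}\sigma(\omega),\qquad R:=\sup_{k,\omega}\frac{F_k(\omega)}k.\tag{15}$$

The choice $\omega=1$ shows $R\ge0$. We will prove that $R$ equals both limits in (5). The expression $F_k$ comes from the variational formula for the measured relative entropy [15]. Measuring it block by block is a familiar strategy [3, 7, 16].

**Lemma 2.3.** *For every $r<R$ there are $c>0$ and tests $\Pi_n$ with $\alpha_n(\Pi_n)\le e^{-cn}$ and $\beta_n(\Pi_n)\le e^{-nr}$ for all large $n$.*

*Proof.* Choose $k$, $\omega$ and $\eta>0$ with $F_k(\omega)-\eta>kr$. Put $a:=\inf_{\rho\in\mathcal A_k}\rho(\log\omega)$. Let $L>0$ be the length of an interval that contains the spectrum of $\log\omega$.

Write $n=km+l$ with $0\le l<k$, and let $\Omega:=\omega^{\otimes m}\otimes1^{\otimes l}$. Let $\Pi_n$ be the spectral projection of $\Omega$ for $[e^{m(a-\eta)},\infty)$. For $s>0$,

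$$\Pi_n\le e^{-m(a-\eta)}\,\Omega,\qquad 1-\Pi_n\le e^{sm(a-\eta)}\,\Omega^{-s}.$$

By (11), the first inequality gives $\beta_n(\Pi_n)\le e^{-m(F_k(\omega)-\eta)}$. This is at most $e^{-nr}$ for large $n$.

Hoeffding's lemma (Lemma A.3) gives $\rho(\omega^{-s})\le e^{-sa+s^2L^2/8}$ for every $\rho\in\mathcal A_k$. By (11), the second inequality with $s=4\eta/L^2$ therefore gives $\alpha_n(\Pi_n)\le e^{-2m\eta^2/L^2}$. ∎

It remains to find a good $\omega$. The tests that attain the different terms of $G_N$ need not commute. The next lemma combines them nevertheless.

**Lemma 2.4.** *Let $M_1,\dots,M_N$ be tests, let $\theta\in(0,1)$, and put $\omega:=(1-\theta)1+\theta\sum_{j=1}^Ne^jM_j$. Then*

$$\log\omega\ \ge\ \theta\sum_{j=1}^NM_j+\log(1-\theta)\,1.\tag{16}$$

*Proof.* Let $\Lambda:=\theta/(1-\theta)$ and $X:=\Lambda\sum_je^jM_j$, so that $\omega=(1-\theta)(1+X)$. We have

$$\log(1+X)=\int_1^\infty X(X+t)^{-1}\,\frac{dt}t,$$

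and the integrand is positive. If $t\in[e^{j-1},e^j]$ with $j\le N$, then $X\ge\Lambda tM_j$. The function $x\mapsto x/(x+t)$ is operator monotone, so

$$X(X+t)^{-1}\ge\Lambda M_j(\Lambda M_j+1)^{-1}\ge\frac{\Lambda}{1+\Lambda}M_j=\theta M_j.$$

The second step uses $0\le M_j\le1$. Each interval $[e^{j-1},e^j]$ has measure $1$ under $dt/t$. Hence $\log(1+X)\ge\theta\sum_jM_j$. ∎

**Lemma 2.5.** *For every $n$,*

$$G(\mathcal A_n\|\mathcal B_n)\le nR+\log(1+nR)+1.\tag{17}$$

*Proof.* Fix $N$ and let $g:=G_N(\mathcal A_n\|\mathcal B_n)$. We may assume $g>0$ and $R<\infty$. The set of $N$-tuples of tests is convex and weak\* compact. The function

$$\sum_{j=1}^N\big[\rho(M_j)-e^j\sigma(M_j)\big]$$

is affine and weak\* continuous in the tuple. It is affine and norm continuous in $(\rho,\sigma)$. By Sion's theorem (Lemma A.2), one tuple makes it at least $g$ for all $\rho\in\mathcal A_n$ and $\sigma\in\mathcal B_n$.

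Form $\omega$ from this tuple as in Lemma 2.4, with $\theta:=g/(1+g)$. For all such $\rho$ and $\sigma$,

$$\rho(\log\omega)-\sigma(\omega)+1\ \ge\ \theta\Big(1+\sum_{j=1}^N\big[\rho(M_j)-e^j\sigma(M_j)\big]\Big)+\log(1-\theta)\ \ge\ g-\log(1+g).$$

Since $\log b\le b-1$, it follows that $g-\log(1+g)\le F_n(\omega)\le y$, where $y:=nR$.

The function $x-\log(1+x)$ is increasing on $[0,\infty)$. At $x=y+\log(1+y)+1$ its value is

$$y+1-\log\Big(1+\frac{1+\log(1+y)}{1+y}\Big)\ge y+1-\log2>y.$$

Hence $g\le y+\log(1+y)+1$. Take the supremum over $N$. ∎

*Proof of Theorem 1.1.* Lemma 2.3 gives $\liminf_n\zeta(n,\varepsilon)\ge R$, with exponentially small Type 1 error.

Let $0\le r<R$ and take the tests $\Pi_n$ of that lemma. If $R=0$, take $r=0$ and $\Pi_n=1$ instead. Apply Proposition 2.2 with $M=M'=\Pi_n$, $u=v=nr$ and $N=n^2$. This gives $\liminf_n\frac1nG_{n^2}(\mathcal A_n\|\mathcal B_n)\ge r$. Letting $r\to R$ and using (17), we obtain

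$$\lim_{n\to\infty}\frac1nG_{n^2}(\mathcal A_n\|\mathcal B_n)=\lim_{n\to\infty}\frac1nG(\mathcal A_n\|\mathcal B_n)=R.\tag{18}$$

By (14), the right-hand limit in (5) exists and equals $R$.

Finally, suppose that $\limsup_n\zeta(n,\varepsilon)>r'>R$ for some $\varepsilon\in(0,1)$ and some finite $r'$. For infinitely many $n$ there is then a test $M'_n$ with $\alpha_n(M_n')\le\varepsilon$ and $\beta_n(M_n')\le e^{-nr'}$. Apply Proposition 2.2 to $\Pi_n$ and $M'_n$, with $u=nr$ and $v=nr'$. Together with (18), this yields

$$R\ge r+(1-\varepsilon)(r'-r).$$

As $r\to R$, we get $(1-\varepsilon)(r'-R)\le0$, a contradiction. Thus $\zeta(n,\varepsilon)\to R$. ∎

In particular, $R(\mathcal S\|\mathcal T)$ is given by the variational formula (15).

### 2.2 Compact hypotheses

For a single null state, the supremum and the infimum in (12) can be exchanged.

**Lemma 2.6.** *Let $\rho$ be a state and let $\mathcal B$ be a non-empty set of states closed under countable mixtures. Then*

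$$\inf_{\sigma\in\mathcal B}D(\rho\|\sigma)\le G(\{\rho\}\|\mathcal B)+2.$$

*Proof.* Assume that $g:=G(\{\rho\}\|\mathcal B)$ is finite. The numbers $q_j:=\inf_{\sigma\in\mathcal B}E_{e^j}(\rho\|\sigma)$ satisfy $\sum_jq_j\le g$. Choose $\sigma_j\in\mathcal B$ with $E_{e^j}(\rho\|\sigma_j)\le q_j+2^{-j}$.

For $J\ge1$, choose $\tau\in\mathcal B$ with $G_{2J}(\rho\|\tau)\le g+1/J$. Put $\eta:=\sum_{j\ge J}e^{-j}<1$ and

$$\sigma:=(1-\eta)\tau+\sum_{j\ge J}e^{-j}\sigma_j\in\mathcal B.$$

For $i\le2J$, convexity gives $E_{e^i}(\rho\|\sigma)\le E_{e^i}(\rho\|\tau)+\eta$. For $i\in\{2j,2j+1\}$ with $j\ge J$, we have $e^i\sigma\ge e^j\sigma_j$, and hence $E_{e^i}(\rho\|\sigma)\le q_j+2^{-j}$. Therefore

$$G(\rho\|\sigma)\le g+\frac1J+2J\eta+2\sum_{j\ge J}(q_j+2^{-j}).$$

The right-hand side tends to $g$ as $J\to\infty$. Now apply (13). ∎

Next we reduce a composite null hypothesis to its worst member. For reductions of this kind in finite dimensions, see [17, 18].

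**Lemma 2.7.** *Under (a) or (b), $R(\mathcal S\|\mathcal T)=\inf_{\rho\in\mathcal S}R(\rho\|\mathcal T)$.*

*Proof.* The inequality $\le$ is clear from (2). For the other one, fix $0<r<\inf_\rho R(\rho\|\mathcal T)$; if the infimum is $0$, there is nothing to prove. The sets

$$U_{k,\omega}:=\Big\{\rho\in\mathcal S:\ \rho^{\otimes k}(\log\omega)-\log\sup_{\sigma\in\mathcal T}\sigma^{\otimes k}(\omega)>kr\Big\}$$

are open in $\mathcal S$. By (15) they cover $\mathcal S$, and each non-empty one satisfies $R(U_{k,\omega}\|\mathcal T)\ge r$. We claim that finitely many of them cover $\mathcal S$. Under (a) this is immediate.

Under (b), compactness of $\mathcal T$ provides finite-rank projections $P_j$ with $\sigma(1-P_j)\le e^{-j(r+1)}$ for all $\sigma\in\mathcal T$. Put $\omega_j:=P_j+e^{j(r+1)}(1-P_j)$. Then $\sigma(\omega_j)\le2$, so $U_{1,\omega_j}$ contains every $\rho\in\mathcal S$ with $\rho(1-P_j)\ge1/j$. The closed set

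$$\mathcal K:=\{\rho\in\mathcal S:\ \rho(1-P_j)\le1/j\text{ for all }j\}$$

is totally bounded, since $\|\rho-P_j\rho P_j\|_1\le2\sqrt{\rho(1-P_j)}$. It is therefore compact and lies in a finite union $U$ of sets $U_{k,\omega}$.

If the claim failed, then for every $J$ there would be $\rho_J\in\mathcal S$ outside $U\cup U_{1,\omega_1}\cup\dots\cup U_{1,\omega_J}$. We would have $\rho_J(1-P_j)<1/j$ whenever $J\ge j$, so the sequence would be totally bounded. Any of its limit points would lie in $\mathcal K\setminus U$, which is empty. This proves the claim.

Let $U^{(1)},\dots,U^{(L)}$ be a finite cover by non-empty sets of this form, and let $r'<r$. Lemma 2.3 gives tests $\Pi^{(l)}_n$ with Type 2 error at most $e^{-nr'}$ and vanishing Type 1 error on $U^{(l)}$. Put $W:=\sum_l\Pi_n^{(l)}$ and $M:=W(W+1/n)^{-1}$. This is a test, and operator monotonicity gives

$$\frac{\Pi_n^{(l)}}{1+1/n}\le M\le nW\qquad\text{for every }l.$$

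Thus $\alpha_n(M)\to0$ on all of $\mathcal S$, while $\beta_n(M)\le nLe^{-nr'}$. Hence $R(\mathcal S\|\mathcal T)\ge r'$, and the lemma follows. ∎

*Proof of Theorem 1.2.* For a single state $\rho$, Lemmas 2.5 and 2.6 give

$$D_n(\rho\|\mathcal T)\le nR(\rho\|\mathcal T)+\log\big(1+nR(\rho\|\mathcal T)\big)+3.$$

Take the infimum over $\rho\in\mathcal S$ and use Lemma 2.7. With $R=R(\mathcal S\|\mathcal T)$, and using (13) for the lower bound, we find

$$G(\mathcal S_n\|\mathcal T_n)\le D_n(\mathcal S\|\mathcal T)\le nR+\log(1+nR)+3.\tag{19}$$

Divide by $n$ and apply (18). ∎

**Remark 2.8.** Since $G_N$ is norm continuous, the limits in (5) and (6) are unchanged if $\mathcal S_n$ and $\mathcal T_n$ are replaced by their norm closures. One may therefore also use the integral mixtures of [3]. For closed sets in finite dimensions, the two kinds of mixture coincide by Carathéodory's theorem.

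## 3 Examples and extensions

### 3.1 Compactness cannot be omitted

The following example is classical. On the alphabet $\mathbb N\times\{0,1\}$, let $\rho_j$ put the masses $1-2^{-j}$ and $2^{-j}$ on $(j,0)$ and $(j,1)$. Let $\sigma_j$ put the masses $1-\gamma_j$ and $\gamma_j$ on the same two points. By continuity, we can choose $\gamma_j\in(0,2^{-j})$ so that $D(\rho_j\|\sigma_j)=1$.

Let $\mathcal S$ and $\mathcal T$ be the sets of countable mixtures of the $\rho_j$ and of the $\sigma_j$. Both are closed and convex.

**Proposition 3.1.** *For these sets, $R(\mathcal S\|\mathcal T)=0$, whereas $D_n(\mathcal S\|\mathcal T)=n$ for all $n$.*

*Proof.* For fixed $n$, we have $\|\rho_j^{\otimes n}-\sigma_j^{\otimes n}\|_1\le2n\,2^{-j}\to0$ as $j\to\infty$. So $\alpha_n(M)\le\varepsilon$ forces $\beta_n(M)\ge1-\varepsilon$, and the exponent is $0$.

Now take $\rho\in\mathcal S$ and $\tau\in\mathcal T_n$, and condition on the labels $j_1,\dots,j_n$. Whenever they are defined, the conditional distributions are $\bigotimes_i\rho_{j_i}$ and $\bigotimes_i\sigma_{j_i}$. Their relative entropy is $n$, so the chain rule gives $D(\rho^{\otimes n}\|\tau)\ge n$. The pair $\rho_1^{\otimes n},\sigma_1^{\otimes n}$ attains this value. ∎

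On $B(\mathcal H)$, then, (4) holds for closed sets as soon as either one is compact. It can fail when neither is.

### 3.2 Correlated and arbitrarily varying hypotheses

Section 2.1 proves Theorem 1.1 for any two submultiplicative sequences in place of $\mathcal S_n$ and $\mathcal T_n$. This gives a Stein's lemma of the type in [7] on every von Neumann algebra. Compactness, permutation invariance and closure under tensor products are not required.

One submultiplicative sequence is the following.

- **Alternative hypothesis:** the set $\mathcal T_n^{\rm av}$ of countable mixtures of products $\sigma_1\otimes\dots\otimes\sigma_n$ with all $\sigma_i\in\mathcal T$.

For convex $\mathcal T$ we compare it with the iid problem by the method of types. For the finite-dimensional comparison, see [5].

**Lemma 3.2.** *If $\mathcal T$ is convex, then every state $\rho$ and every $\tau\in\mathcal T_k^{\rm av}$ satisfy*

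$$k\,R(\rho\|\mathcal T)\le D(\rho^{\otimes k}\|\tau).$$

*Proof.* We may assume that the right-hand side is finite and that $R(\rho\|\mathcal T)>0$. Fix $0<r<R(\rho\|\mathcal T)$ and $s\in(0,1)$, and let $n=km$. Average the tests of Lemma 2.3 over all permutations. This gives permutation invariant tests $M_n$ with $\rho^{\otimes n}(M_n)\to1$ and $\sigma^{\otimes n}(M_n)\le e^{-nr}$ for all $\sigma\in\mathcal T$ and all large $n$.

Consider a product $\sigma_1\otimes\dots\otimes\sigma_n$ of states in $\mathcal T$ with $K$ distinct factors. The average $\bar\sigma:=\frac1n\sum_i\sigma_i$ belongs to $\mathcal T$. In the expansion of $\bar\sigma^{\otimes n}$, the rearrangements of this product have total weight at least $\binom{n+K-1}{K-1}^{-1}$, by Lemma A.4. Hence

$$(\sigma_1\otimes\dots\otimes\sigma_n)(M_n)\le\binom{n+K-1}{K-1}e^{-nr}\le s^{-K}(1-s)^{-n}e^{-nr}.\tag{20}$$

The last step uses $\binom{n+K-1}{K-1}s^{K-1}(1-s)^n\le1$.

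Write $\tau=\sum_{i\ge1}p_i\tau_i$ with product states $\tau_i$. Choose $K_0$ such that $\sum_{i>K_0}p_i\le s^{k+1}$. The state $\tau^{\otimes m}$ is the expectation of $\tau_{i_1}\otimes\dots\otimes\tau_{i_m}$ over independent indices with law $p$. If $Y$ of these indices exceed $K_0$, the product has at most $k(K_0+Y)$ distinct factors. Since $\mathbb E[s^{-kY}]\le(1+s)^m$, inequality (20) gives

$$\tau^{\otimes m}(M_n)\le s^{-kK_0}\Big(\frac{1+s}{1-s}\Big)^ne^{-nr}.$$

Additivity and data processing (Lemma A.5) yield

$$m\,D(\rho^{\otimes k}\|\tau)\ge\rho^{\otimes n}(M_n)\log\frac1{\tau^{\otimes m}(M_n)}-\log2.$$

Divide by $n$ and let $m\to\infty$. This gives $\frac1kD(\rho^{\otimes k}\|\tau)\ge r-\log\frac{1+s}{1-s}$. Finally let $s\to0$ and $r\to R(\rho\|\mathcal T)$. ∎

**Corollary 3.3.** *For convex $\mathcal T$, the exponent $R^{\rm av}$ for testing $\rho^{\otimes n}$ against $\mathcal T^{\rm av}_n$ equals $R(\rho\|\mathcal T)$.*

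*Proof.* The inclusion $\mathcal T_n\subseteq\mathcal T_n^{\rm av}$ gives $R^{\rm av}\le R(\rho\|\mathcal T)$. Lemmas 3.2 and 2.6 give $kR(\rho\|\mathcal T)\le G(\{\rho^{\otimes k}\}\|\mathcal T_k^{\rm av})+2$. Divide by $k$ and apply (18). ∎

The sets $\mathcal T_n^{\rm av}$ are closed under tensor products. So, when some $\sigma\in\mathcal T$ has $D(\rho\|\sigma)<\infty$, the existence of $R^{\rm av}$ also follows from [8].

### 3.3 Relative entropy of nonclassicality

For finitely many bosonic modes, the set $\mathcal C$ of classical states is the closed convex hull of the coherent states. It is not compact. The relative entropy of nonclassicality [19] and its regularization are

$$N(\rho):=\inf_{\sigma\in\mathcal C}D(\rho\|\sigma),\qquad N^\infty(\rho):=\lim_{n\to\infty}\frac1nN(\rho^{\otimes n}).$$

Consider the following problem.

- **Null hypothesis:** the known state $\rho^{\otimes n}$.
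- **Alternative hypothesis:** $\sigma^{\otimes n}$ for an unknown classical state $\sigma$, with no energy constraint.

The classical states of $n$ copies form the closure of $\mathcal C_n^{\rm av}$. By (13), continuity of $G_N$ and Lemma 2.6, the number $N(\rho^{\otimes n})$ lies within $2$ of $G(\{\rho^{\otimes n}\}\|\mathcal C_n^{\rm av})$. Equation (18) and Corollary 3.3 now show that the exponent of this problem is $N^\infty(\rho)$, for every state $\rho$ and every $\varepsilon\in(0,1)$.

By Theorem 1.3, $N^\infty(\rho)$ is finite exactly when $N(\rho)$ is. In that case

$$N(\rho)-\log\big(1+N(\rho)\big)-3\le N^\infty(\rho)\le N(\rho),$$

independently of the number of modes.

## 4 The cost of regularization

### 4.1 Upper and lower bounds

Inequality (7) was proved in (19). If $\mathcal T$ is convex, then for all $\rho\in\mathcal S$ and $\sigma_n\in\mathcal T_n$, Lemma 3.2 gives

$$nR(\mathcal S\|\mathcal T)\le nR(\rho\|\mathcal T)\le D(\rho^{\otimes n}\|\sigma_n).$$

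This proves (8). Consequently, for convex $\mathcal T$ and finite $D_1$,

$$0\le\frac1nD_n-R\le\frac{\log(1+nD_1)+3}n.$$

The number of copies needed in the entropic formula for a given accuracy thus depends only on that accuracy and on $D_1$.

### 4.2 The logarithm is necessary

Let $p$ be a probability distribution on $\{0,\dots,K\}$ with full support and mean $r$. Write $P_n$ for its $n$-fold convolution. On the space with orthonormal basis $|0\rangle,\dots,|K\rangle,|\bot\rangle$, define

$$|\psi\rangle:=\sum_{j=0}^K\sqrt{p_j}\,|j\rangle,\qquad W:=\sum_{j=0}^Ke^j|j\rangle\langle j|.$$

Our hypotheses are as follows.

- **Null hypothesis:** copies of the pure state $\rho:=|\psi\rangle\langle\psi|$.
- **Alternative hypothesis:** copies of a state from the closed convex set $\mathcal T:=\{\sigma:\operatorname{Tr}[\sigma W]\le1\}$.

**Proposition 4.1.** *We have $R(\rho\|\mathcal T)=r$, and for every $n$,*

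$$D_n(\rho\|\mathcal T)\ge nr-\log\max_sP_n(s)-\log(1+\pi^2).\tag{21}$$

*Proof.* Group the basis strings by the sum $s$ of their entries. This gives

$$|\Psi\rangle:=|\psi\rangle^{\otimes n}=\sum_{s=0}^{nK}\sqrt{P_n(s)}\,|\chi_s\rangle,$$

where the $|\chi_s\rangle$ are orthonormal and $W^{\otimes n}|\chi_s\rangle=e^s|\chi_s\rangle$.

*The exponent.* Insert $\omega=W+\eta|\bot\rangle\langle\bot|$ in (15). This gives $R(\rho\|\mathcal T)\ge r-\log(1+\eta)$ for every $\eta>0$.

For the reverse inequality, put

$$|\varphi_\vartheta\rangle:=\sum_j\sqrt{p_je^{-j}}\,e^{ij\vartheta}|j\rangle,\qquad\sigma_\vartheta:=|\varphi_\vartheta\rangle\langle\varphi_\vartheta|+\big(1-\|\varphi_\vartheta\|^2\big)|\bot\rangle\langle\bot|.$$

Then $\sigma_\vartheta\in\mathcal T$. Let $\tau_n$ be the average of $\sigma_\vartheta^{\otimes n}$ over $\vartheta=2\pi l/(nK+1)$, $l=0,\dots,nK$. The average removes the terms with $s\ne s'$ from $|\varphi_\vartheta\rangle\langle\varphi_\vartheta|^{\otimes n}$, so

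$$\tau_n\ge\sum_se^{-s}P_n(s)|\chi_s\rangle\langle\chi_s|.$$

Operator monotonicity of the logarithm gives

$$D(\rho^{\otimes n}\|\tau_n)\le\sum_sP_n(s)\big(s-\log P_n(s)\big)\le nr+\log(nK+1).$$

By Theorem 1.2, $R(\rho\|\mathcal T)\le r$.

*The bound (21).* Let $\sigma\in\mathcal T_n$ and put $b_s:=e^s\langle\chi_s|\sigma|\chi_s\rangle$. Then $\sum_sb_s\le\operatorname{Tr}[\sigma W^{\otimes n}]\le1$. Define

$$\kappa:=(1+\pi^2)\max_sP_n(s),\qquad a_s:=\kappa e^{-s},\qquad|v_t\rangle:=\sum_s\frac{\sqrt{P_n(s)}}{a_s+t}\,|\chi_s\rangle\quad(t>0).$$

For every $A>0$ we have $\langle\Psi|A^{-1}|\Psi\rangle\ge2\operatorname{Re}\langle v_t|\Psi\rangle-\langle v_t|A|v_t\rangle$. With $A=\sigma+t$ this reads

$$\langle\Psi|(\sigma+t)^{-1}|\Psi\rangle\ge\sum_sP_n(s)\Big[\frac1{a_s+t}+\frac{a_s}{(a_s+t)^2}\Big]-\langle v_t|\sigma|v_t\rangle.$$

Since $-\log x=\int_0^\infty[(x+t)^{-1}-(1+t)^{-1}]\,dt$, we obtain

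$$D(\rho^{\otimes n}\|\sigma)=-\langle\Psi|\log\sigma|\Psi\rangle\ge nr-\log\kappa+1-\int_0^\infty\langle v_t|\sigma|v_t\rangle\,dt.\tag{22}$$

It suffices to show that the last integral is at most $1$. Let $h(x):=(x/2)/\sinh(x/2)$, with $h(0):=1$. Direct integration gives

$$\int_0^\infty\frac{dt}{(a_s+t)(a_{s'}+t)}=\frac{h(s-s')}{\sqrt{a_sa_{s'}}}.$$

The function $h$ is even and decreases on $[0,\infty)$. Therefore $\sum_{m\in\mathbb Z}h(m)\le1+\int_{\mathbb R}h(x)\,dx=1+\pi^2$. Positivity of $\sigma$ gives $|\langle\chi_s|\sigma|\chi_{s'}\rangle|\le e^{-(s+s')/2}\sqrt{b_sb_{s'}}$. Hence

$$\int_0^\infty\langle v_t|\sigma|v_t\rangle\,dt\le\frac1{1+\pi^2}\sum_{s,s'}h(s-s')\,\frac{b_s+b_{s'}}2\le1.$$

Inserting this in (22) proves (21). ∎

*Proof of (9).* Fix $n$ and $r>0$. We choose $p$ so that $P_n$ is nearly geometric.

For $u\in[r,r+1]$, put $x:=nu/(1+nu)$. Let $q_u$ be the negative binomial distribution with generating function

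$$z\mapsto\Big(\frac{1-x}{1-xz}\Big)^{1/n}.$$

It has full support on $\{0,1,2,\dots\}$ and mean $u$. Its $n$-fold convolution is the geometric distribution $(1-x)x^s$, whose largest value is $1/(1+nu)$.

Let $p_u$ be $q_u$ conditioned on $\{0,\dots,K\}$. By Markov's inequality, the conditioning event has probability $Z_u\ge1-(r+1)/K$. Choose $K$ so large that $Z_u^{-n}\le3/2$ for all $u\in[r,r+1]$ and that $p_{r+1}$ has mean greater than $r$.

The mean of $p_u$ is continuous in $u$, and it is at most $r$ when $u=r$. So some $u\in[r,r+1]$ makes it exactly $r$. For $p=p_u$,

$$\max_sP_n(s)\le\frac{Z_u^{-n}}{1+nu}\le\frac{3/2}{1+nr}.$$

Since $\log\big(\tfrac32(1+\pi^2)\big)<3$, Proposition 4.1 gives (9). This completes the proof of Theorem 1.3. ∎

The example just constructed depends on $n$. A logarithmic gap also occurs for one fixed problem. Take $p=(\frac12,\frac12)$, which gives a qutrit. Then $\max_sP_n(s)\le n^{-1/2}$, so (21) gives $D_n-nR\ge\frac12\log n-3$ for every $n$. For this problem, $D_n/n-R$ is of exact order $(\log n)/n$.

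## 5 Conclusion

The composite iid Stein exponent exists and is independent of the Type 1 error for all sets of normal states on all von Neumann algebras. It is given by (5), and by the formula of Berta, Brandão and Hirche under either compactness assumption of Theorem 1.2. For convex alternatives, the worst-case cost of regularization at $n$ copies is $\log(1+nR)$, up to an additive constant between $-3$ and $3$.

We have not optimized these constants. Theorem 1.3 also concerns only the entropic formula. It gives no rate for the convergence of $\zeta(n,\varepsilon)$ itself, and our strong converse does not come with an exponential bound.

## A Some lemmas

The first statement is due to Frenkel [20] in finite dimensions and to Jenčová [21] for $B(\mathcal H)$. For general von Neumann algebras it is [22, Theorem 3.19] and [23, Theorem 6.5]. The form below is also stated in [8].

**Lemma A.1.** *For normal states $\rho,\sigma$ on a von Neumann algebra, with both sides possibly infinite,*

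$$D(\rho\|\sigma)=\int_0^\infty E_{e^u}(\rho\|\sigma)\,du+\int_1^\infty E_\gamma(\sigma\|\rho)\,\frac{d\gamma}{\gamma^2}.$$

We use the following case of Sion's minimax theorem [24].

**Lemma A.2.** *Let $X$ and $Y$ be convex subsets of topological vector spaces, with $X$ compact. If $f:X\times Y\to\mathbb R$ is affine and continuous in each variable, then $\max_x\inf_yf(x,y)=\inf_y\max_xf(x,y)$.*

Hoeffding's lemma [25] is applied to the spectral measure of $\log\omega$ in a state.

**Lemma A.3.** *If a random variable $Z$ takes values in an interval of length $L$, then $\mathbb E[e^{-sZ}]\le e^{-s\mathbb E[Z]+s^2L^2/8}$ for all real $s$.*

The next fact is from the method of types [26, proof of Theorem 11.1.4].

**Lemma A.4.** *Let $q$ be the empirical distribution of a string of length $n$ over $K$ letters. Among the $\binom{n+K-1}{K-1}$ type classes, the class of $q$ has the largest probability under $q^{\otimes n}$.*

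Finally, we use additivity and data processing for Araki's relative entropy [27].

**Lemma A.5.** *We have $D(\rho^{\otimes m}\|\sigma^{\otimes m})=mD(\rho\|\sigma)$. For every test $M$,*

$$D(\rho\|\sigma)\ge\rho(M)\log\frac1{\sigma(M)}-\log2.$$

## References

[1] F. Hiai and D. Petz, The proper formula for relative entropy and its asymptotics in quantum probability, Commun. Math. Phys. 143 (1991).

[2] T. Ogawa and H. Nagaoka, Strong converse and Stein's lemma in quantum hypothesis testing, IEEE Trans. Inf. Theory 46 (2000).

[3] M. Berta, F. G. S. L. Brandão and C. Hirche, On composite quantum hypothesis testing, Commun. Math. Phys. 385 (2021); arXiv:1709.07268.

[4] M. Mosonyi, Z. Szilágyi and M. Weiner, On the error exponents of binary state discrimination with composite hypotheses, IEEE Trans. Inf. Theory 68 (2022).

[5] L. Lami, Generalised quantum Sanov theorem revisited, arXiv:2510.06340.

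[6] K. Fang, M. X. Cao, H.-C. Cheng, L. Gao and M. Hayashi, Minimax games for quantum channel discrimination, arXiv:2609.09839.

[7] K. Fang, H. Fawzi and O. Fawzi, Generalized quantum asymptotic equipartition, arXiv:2411.04035.

[8] L. Gao, A generalized quantum Stein lemma on von Neumann algebras, arXiv:2610.02134.

[9] F. G. S. L. Brandão and M. B. Plenio, A generalization of quantum Stein's lemma, Commun. Math. Phys. 295 (2010).

[10] M. Hayashi and H. Yamasaki, Generalized quantum Stein's lemma and second law of quantum resource theories, arXiv:2408.02722.

[11] L. Lami, A solution of the generalised quantum Stein's lemma, IEEE Trans. Inf. Theory 71 (2025).

[12] A. Ram and A. Ramdas, The optimal betting wealth growth rate, arXiv:2604.25280.

[13] R. Degenne and G. Serré, The optimal rates of sequential testing and bandit identification, arXiv:2612.05673.

[14] K. M. R. Audenaert, Quantum skew divergence, J. Math. Phys. 55 (2014).

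[15] M. Berta, O. Fawzi and M. Tomamichel, On variational expressions for quantum relative entropies, Lett. Math. Phys. 107 (2017).

[16] F. G. S. L. Brandão, A. W. Harrow, J. R. Lee and Y. Peres, Adversarial hypothesis testing and a quantum Stein's lemma for restricted measurements, IEEE Trans. Inf. Theory 66 (2020).

[17] I. Bjelaković, J.-D. Deuschel, T. Krüger, R. Seiler, R. Siegmund-Schultze and A. Szkoła, A quantum version of Sanov's theorem, Commun. Math. Phys. 260 (2005).

[18] L. Lami, B. Regula and R. Takagi, Universal quantum resource distillation via composite generalised quantum Stein's lemma, arXiv:2605.15174.

[19] G. Ferrari, L. Lami, T. Theurer and M. B. Plenio, Asymptotic state transformations of continuous variable resources, arXiv:2010.00044.

[20] P. E. Frenkel, Integral formula for quantum relative entropy implies data processing inequality, Quantum 7, 1102 (2023).

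[21] A. Jenčová, Recoverability of quantum channels via hypothesis testing, Lett. Math. Phys. 114 (2024).

[22] R. Correa da Silva, M. B. Fröb, G. Lechner and L. Sangaletti, Integral representations of $f$-divergences for general von Neumann algebras, arXiv:2607.05195.

[23] G. Koßmann, R. Schwonnek, P.-C. Liu and H.-C. Cheng, Device-independent quantum key distribution in the commuting operator framework, arXiv:2607.03579.

[24] M. Sion, On general minimax theorems, Pacific J. Math. 8 (1958).

[25] W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963).

[26] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley (2006).

[27] M. Ohya and D. Petz, *Quantum Entropy and Its Use*, Springer (1993).
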